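# A Behavioural Theory of Causal-Consistent Rollback: Full Abstraction and Undecidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mezzina and Koutavas characterised the liveness (should-testing) preorder for CCS with totally ordered rollback, and left the causal-consistent case open. We solve that case. We define one labelled transition system whose weak bisimilarity is weak barbed equivalence and whose tree failures characterise the liveness preorder. On processes that contain no rollback themselves, barbed equivalence is a weak form of hereditary history-preserving bisimilarity. Both relations are undecidable even for finite-state rollback-free processes. We also refute the property on which the total-order theory rests, and show that even history-preserving bisimilarity is unsound for liveness.

## 1. Introduction

Under *causal-consistent rollback*, a program undoes a past action together with exactly the actions that depend on it [4, 8]. The basic question is when one such program can replace another.

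**Previous results.**

- Mezzina and Koutavas [11] characterised safety and liveness when a rollback undoes *all later* actions. Their models use only forward transitions. They observe that their safety model carries over to causal rollback. Their liveness model needs a further fact, their Property 2, whose validity for causal rollback they leave open.
- When any action may be undone at any time, barbed equivalence is too coarse [9]. The theories for that setting therefore distinguish forward from backward moves [10, 14], as do the recent weak bisimilarities of [16]. Aubert and Cristescu [1, 2] connect such relations to hereditary history-preserving (hhp) bisimilarity [3].
- CCS with causal rollback has an event structure semantics [6]. I know of no characterisation of its barbed equivalence or its liveness preorder.
- Hhp-bisimilarity is undecidable for 1-safe Petri nets [7].

**New results.** We take the syntax of [11] with causal rollback. Write $\cong$ for weak barbed equivalence and $\sqsubseteq$ for the liveness preorder. Neither observes the direction of a reduction. To each process $M$ we associate a transition system $L(M)$.

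- **Theorem A.** $M\cong N$ iff $L(M)$ and $L(N)$ are weakly bisimilar.
- **Theorem B.** $\sqsubseteq$ is characterised by the tree failures of $L(\cdot)$.
- **Theorem C.** On rollback-free processes, $\cong$ is weak hhp-bisimilarity. In the absence of internal events it is exactly hhp-bisimilarity.
- **Theorem D.** Every relation between $\cong$ and $\sqsubseteq$ is undecidable on finite-state rollback-free processes.

Theorems A and B cover all processes, including those with recursion, internal actions and their own rollbacks. In addition, Proposition 1 refutes Property 2 for causal rollback, and Corollary 5 rules out models based only on forward behaviour.

The main obstacle is that a rollback erases the observer's record of the undone action. We overcome it with tests that record an observation by *undoing* a lock set beforehand (Section 5).

## 2. The calculus

Terms are given by
$$Q::=\textstyle\sum_{i\in I}\alpha_i(\gamma).Q_i\ \mid\ Q\parallel Q\ \mid\ \nu a.Q\ \mid\ \mathtt{rec}X(\gamma).Q\ \mid\ X\ \mid\ \mathtt{rl}\langle\gamma\rangle .$$
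Sums are countable and there are uncountably many names, so fresh names always exist. As in [11], $\mathtt{rec}X(\gamma).Q$ behaves as $\tau(\gamma).Q\{\mathtt{rec}X(\gamma).Q/X\}$. A *test* is a closed term. A *process* is a closed term that does not mention the success name $\omega$.

We use the usual event presentation of the semantics [17], which amounts to choosing keys canonically. After its top-level restrictions are given fresh names, a closed term splits into finitely many *threads* (sums) and *commands* $\mathtt{rl}\langle k\rangle$.

- An *internal event* consumes one thread through a $\tau$-summand, or two threads through complementary summands.
- A *visible event*, labelled $a$, consumes one thread through a summand on a free name $a$.

An event creates the threads and commands of its continuations, with $\gamma$ replaced by the event itself. An event is identified by the threads and summands it uses. Threads and fresh names are identified by their creator and their position.

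The causal order $\le$ is generated by "$e'$ consumes a thread created by $e$". A *configuration* is a finite down-closed set of events that consumes no thread twice. An event $e\notin x$ is *enabled* at $x$ if $x\cup\{e\}$ is a configuration. Write $e\rhd k$ if $e$ creates $\mathtt{rl}\langle k\rangle$; this implies $k\le e$. Write ${\uparrow}k$ for the set of events $\ge k$.

A *state* is a configuration of internal events. A *reduction* $x\to x'$ does one of two things:

- it adds an enabled internal event; or
- it passes to $x\setminus{\uparrow}k$, where $e\rhd k$ for some $e\in x$.

This is the rollback discipline of [8]. Every state is reachable from the initial state $\emptyset$ by forward reductions.

A state has the *barb* $a$ if it enables a visible event labelled $a$. It has the *weak barb* $a$ if it can reach a state with that barb. *Weak barbed bisimilarity* $\approx_b$ is the largest symmetric relation in which reductions are matched by sequences of reductions and barbs by weak barbs [12]. A process $M$ *passes* a test $T$ if every state of $M\parallel T$ has the weak barb $\omega$. Define:

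- $M\cong N$ if the initial states of $M\parallel T$ and $N\parallel T$ are related by $\approx_b$ for every test $T$;
- $M\sqsubseteq N$ if $N$ passes every test that $M$ passes.

Clearly $M\cong N$ implies $M\sqsubseteq N$.

Call a state *failed* if it lacks the weak barb $\omega$. Property 2 of [11] says that a term with a failed state has a failed state from which every reachable state is reachable by forward reductions alone.

**Proposition 1.** *Property 2 is false for causal rollback.*

*Proof.* Consider
$$\bar a_0\parallel\bar a_1\parallel\prod_{i\in\{0,1\}}a_i(\gamma).\big(\bar b_i\parallel b_{1-i}.\mathtt{rl}\langle\gamma\rangle\big)\parallel a_0(\delta).\big(\mathtt{rl}\langle\delta\rangle\parallel a_1.\omega\big).$$
Let $\ell_i$ be the communication that uses the prefix $a_i(\gamma)$. The events $\ell_0$ and $\ell_1$ are concurrent, and each can be undone only while the other is present. The barb $\omega$ requires both to be absent, and is reachable when they are. So the failed states are exactly those containing some $\ell_i$.

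From such a state, undo the $a_0(\delta)$ communication if it is present, perform $\ell_{1-i}$ if it is absent, and roll back $\ell_i$. The result lacks $\ell_i$, so it is not reachable by forward reductions. ∎

This term is asynchronous and choice-free, so it can also be written in roll-π [8].

## 3. The model

Fix a countable set $\mathcal A$ of names, closed under complement, that contains the free names of the processes being compared and does not contain $\omega$.

**Interfaces.** A port represents an action of the environment together with its causes. Inductively, a *port* is a triple $(\alpha,i,D)$, with label $\alpha\in\mathcal A\cup\{\tau\}$, identifier $i\in\mathbb N$, and $D$ a finite set of ports. The port is *silent* if $\alpha=\tau$ and *visible* otherwise. Ports are ordered by the transitive closure of "$p'<(\alpha,i,D)$ for $p'\in D$". An *interface* is a finite down-closed set of ports. There are countably many interfaces.

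**Open states.** An *open state* of $M$ is a triple $s=(x,P,\mu)$ in which:

- $x$ is a configuration of $M$;
- $P$ is an interface, called the *view* of $s$;
- $\mu$ partitions the visible events of $x$ and the visible ports of $P$ into pairs with complementary labels, each pair containing at least one port.

The *elements* of $s$ are these pairs, the internal events of $x$ and the silent ports of $P$. We require the strict orders of $x$ and $P$ to induce an acyclic relation on elements, and write $\le_s$ for the order it generates. Pairs of two ports are allowed because a CCS test can synchronise with itself.

For an event or port $k$ of $s$, the open state $s\setminus k$ is obtained by deleting the element containing $k$ and all elements above it.

**Frames.** A *frame* is a pair $F=(U,k)$, with $U$ an interface and $k\in U\cup\{\bot\}$. It offers the ports of $U$, and allows $k$ to be undone once all of them have happened. Write $\langle U\rangle$ for $(U,\bot)$. An open state is *in* $F$ if its view is contained in $U$. For $s,s'$ in $F$, write $s\to_F s'$ in three cases:

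- **(F1)** $s'$ extends $s$ by one element;
- **(F2)** $s'=s\setminus j$, where $e\rhd j$ for some event $e$ of $M$ in $s$;
- **(F3)** $s'=s\setminus k$, where $k\ne\bot$ and the view of $s$ is $U$.

An open state can be rebuilt from any down-closed part of it by (F1) steps.

**The transition system.** The states of $L(M)$ are the pairs $(F,s)$ with $s$ in $F$. The initial state is $(\langle\emptyset\rangle,\emptyset)$. The transitions are
$$(F,s)\xrightarrow{\ \tau\ }(F,s')\quad\text{if }s\to_Fs',$$
$$(F,s)\xrightarrow{(P,F')}(F',s)\quad\text{if $s$ has view $P$ and is in $F'$.}$$
We use $\Rightarrow$, $\overset{v}{\Rightarrow}$, traces (with $\tau$ erased) and weak bisimilarity $\approx$ in the usual sense.

A *rollback bisimulation* is a symmetric relation $\mathcal R$ on open states such that $s\,\mathcal R\,q$ implies:

- $s$ and $q$ have the same view;
- whenever $s\to_Fs'$, there is $q'$ with $q\to_F^*q'$ and $s'\,\mathcal R\,q'$.

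**Theorem A.** *The following are equivalent.*

1. $M\cong N$.
2. *The initial states of $L(M)$ and $L(N)$ are weakly bisimilar.*
3. *Some rollback bisimulation relates the empty open states of $M$ and $N$.*

For example,
$$a(\gamma).b(\delta).(\mathtt{rl}\langle\gamma\rangle\parallel\mathtt{rl}\langle\delta\rangle)\ \cong\ a(\gamma).b.\mathtt{rl}\langle\gamma\rangle .$$
Here the evident bijection of open states is a rollback bisimulation: undoing $b$ is matched by undoing $a$ and replaying.

A *script from* $F_0$ is a sequence $u=(P_1,F_1)\cdots(P_m,F_m)$ in which each interface $P_i$ is contained in the interfaces of both $F_{i-1}$ and $F_i$. Its last frame is denoted $F_0\cdot u$, with $F_0\cdot\varepsilon=F_0$. For a set $W$ of scripts, let $\operatorname{pre}(W)$ consist of $\varepsilon$ and all prefixes of members of $W$, and let $u^{-1}W=\{v: uv\in W\}$.

The set $\operatorname{Fail}(M)$ consists of the pairs $(F,W)$ such that $W$ is a set of scripts from $F$ and some state $(F,s)$ of $L(M)$ has no trace in $W$.

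**Theorem B.** *$M\sqsubseteq N$ iff for every $(F,W)\in\operatorname{Fail}(N)$ there is $u\in\operatorname{pre}(W)$ with $(F\cdot u,\ u^{-1}W)\in\operatorname{Fail}(M)$.*

The prefix condition follows Rensink and Vogler's characterisation of fair testing without rollback [15]. Here a frame replaces the past trace, and refused futures move in both directions.

Taking $u=\varepsilon$ gives a proof method: $M\sqsubseteq N$ holds if every state $(F,q)$ of $L(N)$ weakly simulates some state $(F,s)$ of $L(M)$.

## 4. From tests to frames

Let $T$ be a test, and number its events. Consider the configurations of $T$ whose labels lie in $\mathcal A\cup\{\tau\}$. Identify each of their events with the port given by its label, its number and its strict causes. These configurations then become interfaces, which we call *$T$-views*. A down-closed subset of a $T$-view is a $T$-view.

Let $\operatorname{Fr}(T)$ consist of the frames $(y,k)$ in which $y$ is a $T$-view and either $k=\bot$ or $e\rhd k$ for some $e\in y$. This set does not depend on the process being tested.

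**Lemma 2.** *There is a surjection $\pi$ from the open states of $M$ whose view is a $T$-view onto the states of $M\parallel T$. It sends $\emptyset$ to $\emptyset$, and:*

1. *$\pi(s)\to Z$ iff $Z=\pi(s')$ for some step $s\to_Fs'$ with $F\in\operatorname{Fr}(T)$;*
2. *the barbs of $\pi(x,y,\mu)$ are the labels of the visible events enabled at $x$ in $M$ or at $y$ in $T$.*

*Proof.* Execute the elements of $s=(x,y,\mu)$ in an order compatible with $\le_s$, each pair as a synchronisation. Let $\pi(s)$ be the resulting state. By induction, its events correspond to the elements of $s$, its causal order is $\le_s$, and its commands and unconsumed threads are those of $x$ together with those of $y$. The result does not depend on the chosen order. This proves (2).

A forward reduction of $\pi(s)$ uses threads of $x$ only, threads of $y$ only, or one thread of each. It therefore adds an internal event, a silent port or a pair. This is an (F1) step $s\to_{\langle y'\rangle}s'$, where $y'$ is the new view. In particular, $\pi$ is surjective. A command of $x$ gives an (F2) step in $\langle y\rangle$. A command $\mathtt{rl}\langle k\rangle$ of $y$ gives an (F3) step in $(y,k)$.

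Conversely, a step in a frame of $\operatorname{Fr}(T)$ stays among $T$-views. It either adds one event to $\pi(s)$ or executes a command present in $\pi(s)$. ∎

## 5. From frames to tests

The next lemma is the converse direction: a test can follow any prescribed tree of scripts.

**Lemma 3 (definability).** *Let $V$ be a nonempty prefix-closed set of scripts from a frame $F_0$, and let $W\subseteq V$. There is a test $T$ with the following properties for every process $M$ over $\mathcal A$.*

*Each state $Z$ of $M\parallel T$ has a **control** $(c,n)$, consisting of a node $c$ and a level $n\in\mathbb N$. It has a **core** $\sigma Z$, which is an open state of $M$. It is either **locked** or unlocked. The nodes include $V$, and if the node of $Z$ is $u\in V$ then $\hat Z=(F_0\cdot u,\sigma Z)$ is a state of $L(M)$. The initial state has control $(\varepsilon,0)$ and empty core. Moreover:*

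- **(a)** *Every open state in $F_0$ is the core of a locked state with control $(\varepsilon,0)$. Reductions preserve being locked.*
- **(b)** *Every state can reach a state whose node is in $V$.*
- **(c)** *If $Z$ has node $u$, $uv\in V$ and $\hat Z\overset{v}{\Rightarrow}X$, then $Z\to^*Z'$ for some $Z'$ with node $uv$ and $\hat Z'=X$.*
- **(d)** *Let $Z\to^*Z'$, with nodes $u,u'\in V$. If $Z$ is locked, or the two controls are equal, then $u'=uv$ for some $v$, and $\hat Z\overset{v}{\Rightarrow}\hat Z'$.*
- **(e)** *A state has the weak barb $\omega$ iff it is unlocked or can reach a state whose node is in $W$.*
- **(f)** *States related by $\approx_b$ have the same control, even when the tested processes differ.*

### The construction

**Control graph.** Each $u\in V$ is a node, with frame $F_0\cdot u$. For each $u\lambda\in V$ with $\lambda=(P,F')$ there is also a *gate* node $[u\lambda]$, with frame $\langle P\rangle$. Edges have type 0 or 1:
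$$u\to_0[u\lambda],\qquad[u\lambda]\to_0u,\qquad[u\lambda]\to_1u\lambda .$$
Write $F_c=(U_c,k_c)$ for the frame of node $c$. The aim is that a type 1 edge can be taken only after the view has been equal to $U_c$.

**Cells.** A *lock* is a pair $(n,i)\in\mathbb N\times\{0,1\}$. Put $\Lambda_n=\{(n,0),(n,1)\}$. A *cell* is a port or a lock. For a port $z$, let $\alpha_z$ and $D_z$ be its first and third components. For a lock, put $\alpha_z=\tau$ and $D_z=\emptyset$.

We use fresh names $\mathit{at}_{c,n}$, $\mathit{free}_z$, $\mathit{on}_z$ and $\mathit{undo}_z$. For a finite set $S$ of cells, $\mathit{on}(S)$ and $\mathit{free}(S)$ denote the corresponding lists of names. The term $\overline{\mathit{free}}(S)$ is the parallel composition of the messages $\overline{\mathit{free}}_z$ for $z\in S$.

**Rules.** Let $!Q=\mathtt{rec}X.(Q\parallel X)$. Following the idea of transactions in [5], a *rule* collects several messages and may abort until its last step:
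$$[r_1,\dots,r_m]\,\alpha(\gamma).Q\ :=\ r_1(\delta).\Big(\tau.\mathtt{rl}\langle\delta\rangle+r_2.\big(\cdots r_m.(\tau.\mathtt{rl}\langle\delta\rangle+\alpha(\gamma).Q)\cdots\big)\Big).$$
We use the following countably many rules, for all cells $z$, nodes $c$ and levels $n$.

| Rule | Term | Condition |
|---|---|---|
| cell | $[\mathit{free}_z,\mathit{on}(D_z)]\ \alpha_z(\gamma).(!\overline{\mathit{on}}_z\parallel \mathit{undo}_z.\mathtt{rl}\langle\gamma\rangle)$ | |
| undo | $[\mathit{at}_{c,n},\mathit{on}(U_c)]\ \overline{\mathit{undo}}_{k_c}$ | $k_c\neq\bot$ |
| open₀ | $[\mathit{at}_{c,n},\mathit{on}(\Lambda_{n+1})]\ \overline{\mathit{undo}}_{(n,0)}$ | |
| open₁ | $[\mathit{at}_{c,n},\mathit{on}(\Lambda_{n+1}\cup U_c)]\ \overline{\mathit{undo}}_{(n,1)}$ | |
| move | $[\mathit{at}_{c,n},\mathit{free}_{(n,i)},\mathit{free}(U_c\setminus U_d)]\ \tau.\big(\overline{\mathit{at}}_{d,n+1}\parallel\overline{\mathit{free}}((U_d\setminus U_c)\cup\Lambda_{n+2})\big)$ | $c\to_id$ |
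| win | $[\mathit{at}_{c,n}]\ \omega$ | $c\in W$ |
| alarm | $[\mathit{at}_{c,n},\mathit{free}_{(n,i)},\mathit{free}_{(n+1,j)}]\ \omega$ | $i,j\in\{0,1\}$ |

The test is
$$T=\overline{\mathit{at}}_{\varepsilon,0}\parallel\overline{\mathit{free}}(U_\varepsilon\cup\Lambda_0\cup\Lambda_1)\parallel\ !\textstyle\sum(\text{all rules}).$$

### Proof of Lemma 3

The *commit* of a rule instance is the event that performs its final prefix. An instance is *pending* if it has made its first input and has not committed. A commit of an undo or open rule is a *trigger*. Win and alarm instances never commit.

**Step 1: the shape of a state.** Each committed move consumes an $\mathit{at}$-message and creates the next one. So the committed moves form a causal chain, which follows a path from $\varepsilon$ in the control graph. The control $(c,n)$ is the endpoint and the length of this path.

Induction along the chain shows that the messages not consumed by committed moves include:

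- exactly one $\mathit{at}$-message, namely $\overline{\mathit{at}}_{c,n}$;
- exactly one $\overline{\mathit{free}}_p$ for each port $p\in U_c$, and none for other ports;
- at most one $\overline{\mathit{free}}_z$ for each lock $z$, and exactly one if $z\in\Lambda_n\cup\Lambda_{n+1}$.

Hence there is at most one trigger, and it belongs to the current control. Also, each cell has at most one commit. Call the cell *on* if it has one, and *off* otherwise. The ports that are on form a down-closed subset of $U_c$.

Messages have no continuation. So one instance can depend on another only through a thread descending from the latter's commit. Inspecting the rules gives four facts:

- Below the commit of a move or a lock there are only its own inputs, committed move instances and unfoldings of the outer replication.
- The dependencies that $T$ creates between commits of ports are those of the port order.
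- A trigger has no successors. It lies above the commit of its target cell and the commits of all cells whose $\mathit{on}$-messages it read.
- A pending instance has no successors outside itself.

The core $\sigma Z$ consists of the configuration of $M$, the ports that are on, and the pairing given by synchronisation. It is an open state in $F_c$, and its order is the restriction of the causal order of $Z$.

**Step 2: the effect of a reduction.** By Step 1, a committed move is never undone, and a lock is switched off only by the command of a trigger aimed at it. Committing a move changes the control and leaves the core unchanged. All other reductions preserve the control, and act on the core as follows.

- An internal event of $M$, or the commit of a port, is an (F1) step.
- A rollback commanded by $M$ is an (F2) step.
- A rollback commanded by an undo trigger is an (F3) step in $F_c$. Indeed, the trigger lies above all ports of $U_c$, so the view is $U_c$.
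- Every other reduction leaves the core unchanged. This includes aborting an instance and undoing a lock.

**Step 3: what the test can do.** Call a state *clean* if it has no pending instance and no trigger. In a clean state with control $(c,n)$, the following are available:

- the message $\overline{\mathit{at}}_{c,n}$;
- the message $\overline{\mathit{free}}_z$, for each $z\in U_c\cup\Lambda_n\cup\Lambda_{n+1}$ that is off;
- the replicated message $\overline{\mathit{on}}_z$ and the input $\mathit{undo}_z$, for each cell $z$ that is on.

So every $\to_{F_c}$ step of the core can be performed, using a step of $M$, cell rules or the undo rule. Aborting any pending instances afterwards gives a clean state again.

Every state can reach a clean state with the same control and core, without switching on a lock. Execute the trigger's command if there is one, and abort all pending instances. If ports were undone, rebuild the core by (F1) steps.

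Finally, let $c\to_id$ be an edge. Suppose that the view is contained in $U_d$, and that it equals $U_c$ if $i=1$. Then the edge can be taken without changing the core. From a clean state, switch on the locks in $\Lambda_{n+1}$. If $(n,i)$ is on, undo it using open$_i$ and abort the pending instances. Then run the move rule.

This proves (b). It also proves (c), since a label $\lambda$ is realised by the path $u\to_0[u\lambda]\to_1u\lambda$.

**Step 4: the locks.** Call a state at level $n$ *locked* if both locks of $\Lambda_n$ are on or both locks of $\Lambda_{n+1}$ are on.

At level $n$, no lock of $\Lambda_{n+1}$ can be switched off. A lock of $\Lambda_n$ can be switched off only while both locks of $\Lambda_{n+1}$ are on. So reductions within a level preserve being locked.

A move from level $n$ requires a lock of $\Lambda_n$ to be off. If the state is locked, both locks of $\Lambda_{n+1}$ are therefore on. Thus *a run from a locked state enters each new level with both locks of that level on*.

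This proves the second part of (a). For the first part, switch on $\Lambda_0$ in the initial state and build the required core by (F1) steps.

**Step 5: proof of (d).** If the controls are equal, no move has occurred and Step 2 suffices. Otherwise $Z$ is locked. Consider a visit of the run to a gate $[w\lambda]$ at level $n$, where $\lambda=(P,F')$. During the visit the core takes $\to_{\langle P\rangle}$ steps. These are also steps in $F_0\cdot w$ and in $F'$.

If the run returns to $w$, count them as steps in $F_0\cdot w$.

If it leaves for $w\lambda$, the lock $(n,1)$ was on at entry and is off at exit. So an open₁ trigger was present during the visit, and at that moment the view was $P$. Insert the transition $\lambda$ there. Count the earlier steps in $F_0\cdot w$ and the later ones in $F'$.

Doing this for every gate visit gives the required path in $L(M)$.

**Step 6: barbs.** The barb $\omega$ requires a win or alarm instance holding all its messages. Then the node is in $W$, or the state is unlocked. With (a) and Step 3 this gives (e).

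A state with control $(c,n)$ has the weak barb $\overline{\mathit{at}}_{c,n}$. Each of its other weak barbs $\overline{\mathit{at}}_{c',n'}$ has $n'>n$. So weak barbs determine the control, which gives (f). ∎

## 6. Full abstraction

We use a standard fact about weak bisimilarity:
$$X\Rightarrow X'\approx Y\ \text{ and }\ Y\Rightarrow Y'\approx X\quad\text{imply}\quad X\approx Y.\tag{$*$}$$
It holds because each side can answer a move of the other by first taking the given silent path.

### Proof of Theorem A

**(1)⇒(2).** Apply Lemma 3 with $F_0=\langle\emptyset\rangle$, with $V$ the set of all scripts from $F_0$, and with $W=\emptyset$. Relate $\hat Z$ to $\hat Y$ whenever $Z$ and $Y$ are locked states of $M\parallel T$ and $N\parallel T$, their nodes are in $V$, and $Z\approx_bY$. By (f) they have the same node $u$.

This relation is a weak bisimulation. By (c), a transition of $\hat Z$ with visible content $v$ is realised by a run $Z\to^*Z'$ ending at node $uv$. Choose $Y\to^*Y'\approx_bZ'$. By (f), $Y'$ has node $uv$, and by (d), $\hat Y\overset{v}{\Rightarrow}\hat Y'$. Both new states are locked, by (a). The other direction is symmetric.

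Let $X_M$ and $X_N$ be the initial states of $L(M)$ and $L(N)$. By (a), $M\parallel T$ reaches a locked state $Z$ with control $(\varepsilon,0)$ and $\hat Z=X_M$. Then $N\parallel T$ reaches some $Y\approx_bZ$. This $Y$ has control $(\varepsilon,0)$ by (f), and is locked by (e). Using (d), we get $X_N\Rightarrow\hat Y\approx X_M$. By symmetry and $(*)$, $X_M\approx X_N$.

**(2)⇒(3).** Put $s\,\mathcal R\,q$ if both have the same view $P$ and $(\langle P\rangle,s)\approx(\langle P\rangle,q)$. This relates the empty open states.

Suppose $s\,\mathcal R\,q$ and $s\to_Fs'$, where $s'$ has view $P'$. Put $G=\langle P'\rangle$ and $\lambda=(P',G)$. Then
$$(\langle P\rangle,s)\xrightarrow{(P,F)}(F,s)\xrightarrow{\tau}(F,s')\xrightarrow{\lambda}(G,s')\xrightarrow{\lambda}(G,s').$$
A matching path has the form
$$(\langle P\rangle,q)\overset{(P,F)\lambda}{\Longrightarrow}(G,q_1)\Rightarrow(G,q')\xrightarrow{\lambda}(G,q')\Rightarrow(G,q_2),$$
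with $(G,q_1)\approx(G,s')\approx(G,q_2)$. By $(*)$, $(G,q')\approx(G,q_1)$. The view of $q'$ is $P'$, so $s'\,\mathcal R\,q'$. Every silent step on this path is a $\to_F$ step, so $q\to_F^*q'$.

**(3)⇒(1).** Fix a test $T$. Relate $\pi(s)$ to $\pi(q)$ whenever $s\,\mathcal R\,q$ and their common view $P$ is a $T$-view. By Lemma 2, reductions are matched, and so are barbs due to $T$.

Suppose $\pi(s)$ has a barb $a$ due to the tested process. Take a port $p=(\bar a,i,\emptyset)\notin P$. Then $s$ can add $p$ in the frame $\langle P\cup\{p\}\rangle$, so $q$ has a path in this frame that adds $p$. Let $q''$ be the state just before $p$ is first added. Then $q\to^*_{\langle P\rangle}q''$, so $\pi(q)\to^*\pi(q'')$.

The partner of $p$ is labelled $a$. It is either an enabled event of the tested process, or a port of $P$ and hence an enabled event of $T$. In both cases $\pi(q'')$ has the barb $a$. ∎

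### Proof of Theorem B

**If.** Suppose $N$ does not pass $T$. Choose a failed state $\pi(q)$ of $N\parallel T$. Let $y$ be the view of $q$, and put $F=\langle y\rangle$. Let $W$ consist of the nonempty scripts from $F$ such that all frames lie in $\operatorname{Fr}(T)$ and, for the last label $(P,F')$, $T$ enables $\omega$ at $P$.

By Lemma 2, $(F,q)$ has no trace in $W$. So there are $u\in\operatorname{pre}(W)$ and a state $(F\cdot u,s)$ of $L(M)$ with no trace in $u^{-1}W$. Since $F\cdot u\in\operatorname{Fr}(T)$, the state $\pi(s)$ of $M\parallel T$ is defined.

Suppose $\pi(s)$ has the weak barb $\omega$. Lemma 2 gives a path
$$s=s_0\to_{G_1}s_1\to_{G_2}\cdots\to_{G_m}s_m$$
with frames in $\operatorname{Fr}(T)$ and views $P_0,\dots,P_m$, where $T$ enables $\omega$ at $P_m$. Then
$$(P_0,G_1)\cdots(P_{m-1},G_m)(P_m,\langle P_m\rangle)$$
is a trace of $(F\cdot u,s)$ in $u^{-1}W$, a contradiction. So $M$ does not pass $T$.

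**Only if.** Suppose the condition fails for some $(F,W)\in\operatorname{Fail}(N)$, with witness $(F,q)$. Then for every $u\in\operatorname{pre}(W)$, every state $(F\cdot u,s)$ of $L(M)$ has a trace in $u^{-1}W$. Apply Lemma 3 with $F_0=F$ and $V=\operatorname{pre}(W)$.

By (b) and (c), every state of $M\parallel T$ can reach a node in $W$. So $M$ passes $T$, by (e).

By (a), $N\parallel T$ has a locked state with control $(\varepsilon,0)$ and core $q$. By (d) it cannot reach a node in $W$, so by (e) it is failed. Hence $M\not\sqsubseteq N$. ∎

Theorem B lets us separate processes without writing tests. Let $\Sigma$ be a set of labels and $\mathcal G$ a set of interfaces. Say that a state of $L(\cdot)$ *wins* if it can reach a state with view in $\mathcal G$ using only $\tau$ and labels in $\Sigma$.

**Corollary 4.** *If every state of $L(M)$ wins and some state $(F,q)$ of $L(N)$ does not, then $M\not\sqsubseteq N$.*

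*Proof.* Let $W$ consist of the scripts $v\,(P,F')$ from $F$ with $v\in\Sigma^*$ and $P\in\mathcal G$. Then $(F,W)\in\operatorname{Fail}(N)$. Each $u\in\operatorname{pre}(W)$ lies in $W$ or in $\Sigma^*$. In either case, every state $(F\cdot u,s)$ of $L(M)$ has a trace in $u^{-1}W$. ∎

## 7. Hereditary history-preserving bisimilarity

A process is *rollback-free* if it does not contain $\mathtt{rl}$. Tests may still use rollback.

Consider triples $(x,f,x')$, where $x$ and $x'$ are configurations of $M$ and $N$, and $f$ is a label-preserving order isomorphism between their visible events. A *weak hhp-bisimulation* is a set $\mathcal H$ of such triples that contains $(\emptyset,\emptyset,\emptyset)$. Each $(x,f,x')\in\mathcal H$ must satisfy the following conditions and their symmetric versions.

- **(H1)** If $e$ is enabled at $x$, then $(x\cup\{e\},f',x'')\in\mathcal H$ for some $f'\supseteq f$ and $x''\supseteq x'$.
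- **(H2)** If $e\in x$ is visible, then $(x\setminus{\uparrow}e,\ f',\ x'')\in\mathcal H$ for some $f'\subseteq f$ and $x''\supseteq x'\setminus{\uparrow}f(e)$.

Without internal events this is Bednarczyk's hhp-bisimulation [3], because an up-closed set can be removed one maximal event at a time.

**Theorem C.** *For rollback-free $M$ and $N$, $M\cong N$ iff there is a weak hhp-bisimulation between them.*

*Proof.* **Only if.** Let $\mathcal R$ be a rollback bisimulation given by Theorem A. Call an open state *plain* if each of its ports is visible, has no predecessors, and is paired with an event of the process. Two plain states $s\,\mathcal R\,q$ with view $P$ determine, through their ports, a label-preserving bijection $f$ of visible events. Let $\mathcal H$ consist of the resulting triples.

Let $k\in P$. The step $s\to_{(P,k)}s\setminus k$ is matched by some path $q\to^*_{(P,k)}q'$. Every state on this path contains $q\setminus k$: this part is down-closed and omits $k$, and only $k$ is ever rolled back. Hence the view of $q\setminus k$ is contained in the view of $q'$, which is the view of $s\setminus k$. By symmetry, these views are equal.

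In a plain state, the ports removed together with $k$ are those whose events lie causally above the partner of $k$. So $f$ is an order isomorphism. Moreover, $q'$ extends $q\setminus k$ by internal events only, so it is plain. This proves (H2).

For (H1), use the frame $\langle P\rangle$ if $e$ is internal. If $e$ is visible, use $\langle P\cup\{p\}\rangle$, where $p$ is a fresh complementary port without predecessors. The matching path only adds elements. It adds no port other than $p$, so it ends in a plain state.

**If.** For $(x,f,x')\in\mathcal H$, relate each open state $s=(x,P,\mu)$ to $q=(x',P,\mu')$, where $\mu'$ is $\mu$ transported along $f$. Since $f$ is an order isomorphism, $q$ is an open state, and $\le_s$ and $\le_q$ agree on the elements that contain ports.

An (F1) step involving only ports is copied. Any other (F1) step is matched using (H1), adding the new events in causal order. There are no (F2) steps.

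An (F3) step at $k$ removes the same ports on both sides. It also removes ${\uparrow}E$ from $x$ and ${\uparrow}f(E)$ from $x'$, for some set $E$ of visible events. Repeated use of (H2) gives $(x\setminus{\uparrow}E,\ f',\ x'')\in\mathcal H$ with $f'\subseteq f$ and $x''\supseteq x'\setminus{\uparrow}f(E)$. The extra events of $x''$ are internal. So $q$ answers by undoing $k$ and adding them. Theorem A now gives $M\cong N$. ∎

No restriction on auto-concurrency is needed, and $\cong$ inspects neither memories nor the direction of reductions.

## 8. Undecidability

Call a process *finite-state* if it is a finite term with finitely many ordinary CCS derivatives, up to structural congruence.

For rollback-free processes, the model for total rollback [11, Theorem 4] reduces to this condition: for every state of $N$ reached by a trace, $M$ has a state reached by the same trace whose traces are among those of the $N$-state. For finite-state processes this is decidable by the subset construction. With causal rollback, decidability is lost.

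**Theorem D.** *From a two-counter machine one can compute finite-state rollback-free processes $M$ and $N$ such that*

- *$M\cong N$ if the machine does not halt;*
- *$M\not\sqsubseteq N$ if it halts.*

*Hence, on such processes, no relation between $\cong$ and $\sqsubseteq$ is decidable, or even recursively enumerable.*

In particular, neither relation has a sound and complete effective proof system. The idea of walking through a grid by backtracking in two independent chains is due to Jurdziński, Nielsen and Srba [7]. For liveness, the walk must in addition succeed from *every* state of $M$.

### The processes

Take a deterministic two-counter machine [13], with start configuration $\kappa_0=(d_0,0,0)$ and halting control state $h\ne d_0$. We may assume that each step changes the control state and changes each counter by at most one. The effect of a step depends only on the control state and on which counters are zero.

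The *type* of a number records its residue modulo 3 and whether it is zero. The type of a machine configuration consists of its control state and the types of its two counters. There are finitely many types. The type $t_0$ of $\kappa_0$ belongs to no other configuration. Draw an *edge* from type $t$ to type $t'$ if some configuration of type $t$ steps to one of type $t'$. There are no loops.

**Counters.** Fix $r\in\{1,2\}$. Let $\mathit{Flags}^r_i$ be the parallel composition of the messages $\bar f_{r,t}$, over all types $t$ whose $r$-th counter has the type of $i$. Let $\mathit{Drop}^r_i$ be a sequence of inputs on the same names, with $\mathit{Drop}^r_{-1}$ empty. Put
$$K^r_i=\mathit{Flags}^r_i\parallel \mathit{inc}_r.\mathit{Drop}^r_{i-1}.K^r_{i+1}.$$
For $i\ge2$ these equations have period 3. So $K^r_0$ can be written with one recursion, which inserts a $\tau$ before $K^r_2,K^r_5,\dots$.

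**Pebbles.** For each type $t$ there is one *pebble*, which chooses a *colour* $b$:
$$B_t=\mathit{try}_t.f_{1,t}.f_{2,t}.\sum_{b\in\{0,1\}}\tau.G_{t,b}.\mathit{ok}_t.Y_{t,b}.$$
Here $G_{t,b}$ inputs $g_{\eta,b}$ for each edge $\eta$ leaving $t$, and $g_{\eta,1-b}$ for each edge $\eta$ entering $t$. The edges are taken in a fixed order.

Both $M$ and $N$ have the form
$$\nu\tilde f\,\tilde g.\Big(K^1_0\parallel K^2_0\parallel\prod_tB_t\parallel\prod_{\eta,b}\bar g_{\eta,b}\Big).$$
They differ only in $Y_{t,b}$. It is the action $\mathit{yes}$ in the following cases, and $\mathbb 0$ otherwise.

| | $t=t_0$ | $t$ has control state $h$ |
|---|---|---|
| $M$ | $b=0$ | $b=1$ |
| $N$ | $b=1$ | $b=1$ |

A pebble that has taken its flags from $\mathit{Flags}^1_{i_1}$ and $\mathit{Flags}^2_{i_2}$ has *position* $(d,i_1,i_2)$, where $d$ is the control state of its type. Two facts hold in every configuration of either process.

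**Fact 1.** *If a pebble has taken a flag of $\mathit{Flags}^r_i$, the number of $\mathit{inc}_r$ events lies between $i$ and $i+2$. The indices of the $r$-flags taken by any two pebbles differ by at most one.*

By induction, $\mathit{Drop}^r_i$ can consume only messages of $\mathit{Flags}^r_i$: earlier flags are gone, and $\mathit{Flags}^r_{i+1}$ uses other names. It must consume all of them before $K^r_{i+2}$ starts. This gives Fact 1. It also shows that each counter has at most two generations of flags at any time, so $M$ and $N$ are finite-state.

**Fact 2.** *If two pebbles have positions and their types are joined by an edge, then their positions are joined by a machine step. Two coloured pebbles need a common $g$-message iff their types are joined by an edge and their colours differ.*

Let the edge run from $t$ to $t'$, and let the positions be $\kappa$ and $\kappa'$. The successor of $\kappa$ has the same control state and residues as $\kappa'$. The counters of both lie within one of those of $\kappa$, by Fact 1. So they are equal. The second claim follows from the definition of $G_{t,b}$.

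### If the machine does not halt

Let $C$ be the connected component of $\kappa_0$ in the undirected graph of machine steps. By determinism, "eventually halts" is invariant along steps in both directions. So $C$ contains no halting configuration.

Let $\theta$ flip the colour of each pebble whose position lies in $C$. It sends that pebble's colour choice and subsequent events to the corresponding events of the other branch. This is a well-defined map on events, since the position is determined by the causal past of the colour choice.

By Fact 2, two pebbles that can compete for a $g$-message are both flipped or both unflipped. So $\theta$ preserves and reflects conflict. It preserves causality, because the $g$-messages are present initially. Finally, it matches the $\mathit{yes}$ events of $M$ with those of $N$: the start pebble is always flipped, and a halting pebble never is.

Thus $\theta$ is an isomorphism of labelled event structures, and $M\cong N$ by Theorem A.

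### If the machine halts

Let the run be $\kappa_0,\dots,\kappa_m$, with types $t_0,\dots,t_m$. Choose distinct ports as follows:

- for each $r$, a chain of ports labelled $\overline{\mathit{inc}}_r$;
- for each $j\le m$, two ports without predecessors, labelled $\overline{\mathit{try}}_{t_j}$ and $\overline{\mathit{ok}}_{t_j}$;
- one port $y$ without predecessors, labelled $\overline{\mathit{yes}}$.

No two of these labels are complementary. For $\kappa_j=(d,i_1,i_2)$, let $A_j$ consist of the two ports for $j$ and the first $i_r$ ports of each chain $r$.

Below, $j$ and $l$ always satisfy $|j-l|=1$. Call a view $P$ *anchored at $j$* if $A_j\subseteq P\subseteq A_j\cup A_l$ for some such $l$. We apply Corollary 4. Let $\mathcal G$ be the set of views that are not anchored. Let $\Sigma$ consist of the labels $(P,(U,k))$ such that, for some $j$ and $l$,
$$A_j\subseteq P\subseteq U\subseteq A_j\cup A_l\cup\{y\}\quad\text{and}\quad k\notin A_j.\tag{$\dagger$}$$

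**Claim.** *Let the view of an open state $s$ lie between $A_j$ and $A_j\cup A_l\cup\{y\}$. Then pebble $t_j$ has performed $\mathit{ok}$, with position $\kappa_j$ and some colour $b$. The elements at or below this $\mathit{ok}$ form an open state $S(j,b)$ with view $A_j$. If the view of $s$ is $A_j$, then $s=S(j,b)$.*

The $\mathit{ok}$-port of $A_j$ can only be paired with pebble $t_j$. The number of $\mathit{inc}_r$ events is $i_r$ or $i_r+1$. By Fact 1, the index of the pebble's $r$-flag lies between $i_r-2$ and $i_r+1$. It is congruent to $i_r$ modulo 3, so it equals $i_r$.

By acyclicity, the $\mathit{inc}_r$ events are paired with the ports of their chain in order. So the causal past of the $\mathit{ok}$ has view $A_j$. Any internal event outside this past requires a further $\mathit{inc}$ or $\mathit{try}$. This proves the claim.

In particular, undoing a port outside $A_j$ leaves $S(j,b)$ intact.

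**Every state of $L(M)$ wins.** A state whose view is not anchored wins immediately. Suppose its view $P$ is anchored at $j$. While $P\ne A_j$, choose $k\in P\setminus A_j$, switch to the frame $(P,k)$, and undo $k$. This leads to some $S(j,b)$.

From $S(j,b)$ we can reach $S(l,b)$ for any neighbour $l$ of $j$. Switch to $\langle A_j\cup A_l\rangle$. The flags that pebble $t_l$ needs are available:

- If $\kappa_l$ has $r$-th counter $i_r$ or $i_r-1$, its flag is still present.
- If that counter is $i_r+1$, perform $\mathit{inc}_r$ and $\mathit{Drop}^r_{i_r-1}$. This succeeds because no pebble holds a flag of $\mathit{Flags}^r_{i_r-1}$.

By Fact 2, pebble $t_l$ can now choose colour $b$ and perform $\mathit{ok}$. The view is then $A_j\cup A_l$, which is anchored at $l$. Shrink the state to $S(l,b)$ as above.

Walk in this way to $S(0,0)$ if $b=0$, or to $S(m,1)$ if $b=1$. Then add $y$ to the frame and perform $\mathit{yes}$. The resulting view is not anchored, and every label used lies in $\Sigma$.

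**The state $(\langle A_0\rangle,S(0,0))$ of $L(N)$ does not win.** We show the following invariant: the current view $P$ and frame $(U,k)$ satisfy $(\dagger)$ for some $j$ and $l$, pebble $t_j$ has colour 0, and $y\notin P$.

Under the invariant, only pebbles $t_j$ and $t_l$ can have started. By Fact 2, if $t_l$ has performed $\mathit{ok}$ then it also has colour 0. So $\mathit{yes}$ is never enabled in $N$. Silent steps preserve $S(j,0)$ by the claim, and hence preserve the invariant.

A label in $\Sigma$ with anchor $j'$ requires $A_{j'}\subseteq P$. Then $j'\in\{j,l\}$ and pebble $t_{j'}$ has performed $\mathit{ok}$, so it has colour 0. The invariant is again preserved.

The view is therefore always anchored. Corollary 4 gives $M\not\sqsubseteq N$, which completes the proof of Theorem D. ∎

### Forward behaviour does not determine liveness

*Strong history-preserving bisimilarity* matches forward events one for one, including internal events, while maintaining an isomorphism of the labelled causal orders. It retains the branching and the causal links of forward runs.

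**Corollary 5.** *There are finite-state rollback-free processes $M$ and $N$ that are strongly history-preserving bisimilar but satisfy $M\not\sqsubseteq N$. So no preorder containing that bisimilarity is sound for liveness.*

*Proof.* Apply the construction to the machine that increments its first counter three times and halts. Theorem D gives $M\not\sqsubseteq N$. The component $C$ consists of the four configurations of the run.

The map $\theta$ is an isomorphism between the parts of $M$ and $N$ in which no pebble has position $(h,3,0)$. The identity is an isomorphism between the parts in which no pebble has position $\kappa_0$.

Match events identically until some pebble takes a flag from some $\mathit{Flags}^1_i$. No colour has yet been chosen, so the two maps agree so far. If $i\le1$, Fact 1 excludes position $(h,3,0)$ from every forward continuation, and we continue with $\theta$. If $i\ge2$, it excludes $\kappa_0$, and we continue with the identity. ∎

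## 9. Scope

The equivalence and the preorder are defined by parallel contexts, and the characteristic tests use infinite sums, both as in [11]. The characterisations are proved for CCS. I do not claim them for name-passing or higher-order calculi, or for tests restricted to finite sums.
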